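\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\Sc}{\mathrm{Sc}}

\begin{document}

\title{A short proof of the uniqueness of supercuspidal support\\ for modulo $\ell$ representations of $\SL_n(F)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be a finite field of characteristic $p$ or a non-archimedean local field of residual characteristic $p$. Cui proved that, over an algebraically closed field of characteristic $\ell\neq p$, an irreducible smooth representation of a Levi subgroup of $\SL_n(F)$ has only one supercuspidal support up to conjugacy. We give a single short proof for both kinds of field. It uses no Deligne--Lusztig theory, projective covers or derivatives for $\SL_n$.
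\end{abstract}

\tableofcontents

\section{Introduction}

Let $p$ be a prime, $F$ a finite field of characteristic $p$ or a non-archimedean local field of residual characteristic $p$, and $k$ an algebraically closed field of characteristic $\ell\neq p$.

Every irreducible smooth $k$-representation of a reductive group over $F$ is a subquotient of a representation parabolically induced from a supercuspidal pair. For $\ell>0$ this pair need not be determined up to conjugacy: Dudas \cite{Du} and Dat \cite{Da} gave counterexamples for $\mathrm{Sp}_8$. It is determined for $\GL_n(F)$, by work of Dipper and James in the finite case (see \cite{MS2}) and of Vign\'eras in the local case \cite{V2,MS1}. From there Cui \cite{Cui} obtained uniqueness for every Levi subgroup of $\SL_n(F)$. The purpose of this article is to give a simpler proof of her theorem, stated below as Theorem~\ref{main}, with no restriction on $n$, $p$, $\ell\ne p$ or the characteristic of $F$.

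The proof in \cite{Cui}, the only one we know, consists of two separate arguments. For finite $F$, it constructs projective covers over the Witt vectors of $k$ inside Gelfand--Graev lattices and computes their parabolic restrictions, using Lusztig series and the Brou\'e--Michel theorem. For local $F$, it lifts representations to $\GL_n(F)$, compares the lifts, and selects one constituent by the uniqueness of Whittaker models. To make that selection, it develops Bernstein--Zelevinsky derivatives and their Leibniz rule for the Levi subgroups of $\SL_n(F)$.

We keep the outline of Cui's local argument and simplify in two ways. First, the outline works just as well over a finite field, so the whole argument with projective covers can be dropped. Second, the only information needed from derivatives is that parabolic induction preserves Whittaker coinvariants, and this is a short computation with Bruhat cells. The computation is Rodier's \cite{Ro} (see \cite[\S4.3]{MT} for coefficients in $k$), and we give it in full. The uniqueness of cuspidal support is not needed either. Like \cite{Cui}, we take the theorem for $\GL_n$ as known. The results we quote, all of which have counterparts among the inputs of \cite{Cui}, are stated in Section~\ref{sec2}.

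Some other ideas used here are classical. Separating the constituents of a restriction to $\SL_n$ by Whittaker models goes back to Howe and Silberger \cite{HS}. Lemma~\ref{lifts} is standard Clifford theory, see \cite{Ta}, \cite[\S4.1]{Cui} and \cite[\S2]{HV}. The choice of $w$ in Proposition~\ref{first} is an explicit case of Shahidi's Weyl group representatives compatible with a generic character \cite{Sh}.

Section~\ref{sec2} fixes notation and reduces the problem to cuspidal representations. In Section~\ref{sec3} we show that two pairs in a supercuspidal support can be moved into the restriction of one supercuspidal representation, and then that they coincide there.

\section{Cuspidal and supercuspidal representations}\label{sec2}

\paragraph{Basic notations}
All representations are smooth, with coefficients in $k$. We write $\rho\leq V$ when $\rho$ is isomorphic to an irreducible subquotient of $V$, and ${}^g\sigma$ for the conjugate $x\mapsto\sigma(g^{-1}xg)$ of $\sigma$. For a subgroup $X$ of $\GL_n(F)$, put $X'=X\cap\SL_n(F)$.

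Levi subgroups are Levi factors of parabolic subgroups defined over $F$. The \emph{standard} ones in $\GL_n(F)$ are the groups of block diagonal matrices. Up to conjugacy, a Levi subgroup of $\SL_n(F)$ is $M'$ for a standard $M$. The letters $K,L,M$ always denote standard Levi subgroups, with $K,L\subset M$.

Let $P_L=LN_L$ be the parabolic subgroup of block \emph{lower} triangular matrices in $M$ with Levi factor $L$. Its unipotent radical $N_L$ lies in $M'$. Any parabolic subgroup of $M'$, together with a Levi factor, is $M'$-conjugate to some $(P_L',L')$. Let $i_L^M,r_L^M$ and $i_{L'}^{M'},r_{L'}^{M'}$ be the normalised parabolic induction and restriction functors attached to $P_L$ and $P_L'$. They are exact and transitive, they preserve finite length, and irreducible representations are admissible \cite[II.2, II.5.13]{V1}. Since $M=P_LM'$, restriction of functions gives
\begin{equation}\label{res}
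(i_L^M\tau)|_{M'}\cong i_{L'}^{M'}(\tau|_{L'}).
\end{equation}

Let $U_M\subset M'$ be the group of \emph{upper} unitriangular matrices in $M$. Fix a non-trivial smooth character $\psi:F\to k^\times$, and put
$$\theta(u)=\psi(u_{1,2}+u_{2,3}+\dots+u_{n-1,n})$$
for every upper unitriangular $u$. For a representation $V$ of $M$ or $M'$, let
$$\Wh_M(V)=V_{U_M,\theta}=V/\langle uv-\theta(u)v : u\in U_M,\ v\in V\rangle .$$
This functor is exact, because $U_M$ is an increasing union of pro-$p$ groups. We call $V$ \emph{generic} if $\Wh_M(V)\neq0$. The word always refers to this one character $\theta$.

\begin{defn}
Let $H$ be $M$ or $M'$, and $\rho$ an irreducible representation of $H$.
\begin{itemize}
\item $\rho$ is cuspidal if all its proper parabolic restrictions vanish.
\item $\rho$ is supercuspidal if it is not a subquotient of a representation parabolically induced from an irreducible representation of a proper Levi subgroup.
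\item The supercuspidal support $\Sc(\rho)$ is the set of pairs $(A,\sigma)$, where $A$ is a Levi subgroup of $H$ and $\sigma$ is an isomorphism class of supercuspidal representations of $A$, such that $\rho$ is a subquotient of the induction of $\sigma$ through some parabolic subgroup with Levi factor $A$.
\end{itemize}
\end{defn}

Supercuspidal representations are cuspidal, by Frobenius reciprocity. The set $\Sc(\rho)$ is stable under $H$-conjugation. It is non-empty: among the pairs $(A,\sigma)$ with $\sigma$ irreducible whose induction has $\rho$ as a subquotient, take one with $A$ minimal.

\paragraph{Known results}
We quote four results, each valid for finite and for local $F$. The first two are stated in the references for $\GL_n(F)$, and pass to $M$ block by block.

\begin{enumerate}[(A)]
\item \emph{Supercuspidal support for $\GL_n$.} Suppose that $\pi\leq i_{L_1}^M\tau_1$ and $\pi\leq i_{L_2}^M\tau_2$, with $\tau_1,\tau_2$ supercuspidal. Then, within each block of $M$, the tensor factors of $\tau_1$ and those of $\tau_2$ agree up to order. See \cite[V.4]{V2} or \cite[Th\'eor\`eme 8.16]{MS1} for local $F$, and \cite{MS2} for finite $F$.

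\item \emph{Whittaker models for $\GL_n$.} If $\pi$ is a cuspidal representation of $M$, then $\dim\Wh_M(\pi)=1$. See \cite[III.1.5, III.5.10]{V1}.

\item \emph{Restriction.} The restriction to $M'$ of an irreducible representation $\pi$ of $M$ is semisimple of finite length, and every irreducible representation $\rho$ of $M'$ is a summand of such a restriction. We then call $\pi$ a \emph{lift} of $\rho$. For finite $F$ this is Clifford's theorem with Frobenius reciprocity. For local $F$ see \cite[Theorem 3.2, Corollary 3.5]{HV}, which extends \cite{Ta} to coefficients in $k$.

\item \emph{Geometric lemma.} If $\sigma$ is a cuspidal representation of $L'$, then $r_{K'}^{M'}i_{L'}^{M'}\sigma$ has a finite filtration whose quotients are parabolically induced to $K'$ from pairs $(wL'w^{-1},{}^w\sigma)$, with $w\in M'$ and $wL'w^{-1}\subset K'$. See \cite[2.12]{BZ} and \cite[II.2.18]{V1}. For finite $F$ this is the Mackey formula \cite{DF}.
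\end{enumerate}

\paragraph{Reduction to cuspidal representations}
We use the same reduction as \cite[\S2]{Cui}, in a form that needs only (D).

\begin{lem}\label{reduction}
Let $\rho$ be an irreducible representation of $M'$. There is a cuspidal representation $\rho_0$ of some $K'$ such that every pair in $\Sc(\rho)$ is $M'$-conjugate to a pair in $\Sc(\rho_0)$.
\end{lem}

\begin{proof}
Take $K$ minimal with $r_{K'}^{M'}\rho\neq0$, and take $\rho_0\leq r_{K'}^{M'}\rho$. By exactness and transitivity, $\rho_0$ is cuspidal. If $\rho\leq i_{L'}^{M'}\sigma$ with $\sigma$ supercuspidal, then $\rho_0\leq r_{K'}^{M'}i_{L'}^{M'}\sigma$. By (D), some $M'$-conjugate of $(L',\sigma)$ lies in $\Sc(\rho_0)$.
\end{proof}

\section{$k$-representations of finite and $p$-adic groups $\SL_n(F)$}\label{sec3}

\subsection{Comparison of two supercuspidal pairs}

If $\pi$ is a lift of $\rho$, then $\pi$ is the sum of the $M$-translates of $\rho$. Hence every irreducible summand of $\pi|_{M'}$ is an $M$-conjugate of $\rho$.

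\begin{lem}\label{lifts}
Let $\rho$ be an irreducible representation of $M'$.
\begin{enumerate}[(1)]
\item Two lifts of $\rho$ differ by a twist by a character of $M/M'$.
\item If $\rho$ is cuspidal (resp.\ supercuspidal), so is every lift of $\rho$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\pi_1,\pi_2$ be lifts. By (C) and Schur's lemma, $\Hom_{M'}(\pi_1,\pi_2)$ is non-zero and finite-dimensional. The abelian group $M/M'$ acts on it by $f\mapsto\pi_2(g)f\pi_1(g)^{-1}$, and so has a common eigenvector $f$, with character $\chi$ say. Then $f$ is an isomorphism $\pi_1\otimes\chi\to\pi_2$. The character $\chi$ is smooth because $\pi_1$ and $\pi_2$ are.

(2) Let $\pi$ be a lift. If $\rho$ is cuspidal, so are its $M$-conjugates. Hence the $N_L$-coinvariants of $\pi$ vanish for all $L\neq M$, and $\pi$ is cuspidal. If $\pi$ is not supercuspidal, then $\pi\leq i_L^M\tau$ with $L\neq M$ and $\tau$ irreducible. By \eqref{res} and (C), $\rho\leq i_{L'}^{M'}\sigma$ for some irreducible summand $\sigma$ of $\tau|_{L'}$. So $\rho$ is not supercuspidal.
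\end{proof}

\begin{prop}\label{first}
Suppose that $\rho\leq i_{L_j'}^{M'}\sigma_j$ with $\sigma_j$ supercuspidal, for $j=1,2$. Then there are $w\in M'$ and a supercuspidal representation $\tau$ of $L_2$ such that:
\begin{enumerate}[(1)]
\item conjugation by $w$ carries $(L_1,U_{L_1},\theta)$ to $(L_2,U_{L_2},\theta)$;
\item both ${}^w\sigma_1$ and $\sigma_2$ are summands of $\tau|_{L_2'}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\tau_j$ be a lift of $\sigma_j$. By \eqref{res}, $\rho\leq(i_{L_j}^M\tau_j)|_{M'}$, so some composition factor $\pi_j$ of $i_{L_j}^M\tau_j$ is a lift of $\rho$. By Lemma~\ref{lifts}(1), $\pi_2\cong\pi_1\otimes\chi$ for a character $\chi$ of $M/M'$. Now $\tau_1\otimes\chi$ is again a lift of $\sigma_1$, and $i_{L_1}^M(\tau_1\otimes\chi)\cong(i_{L_1}^M\tau_1)\otimes\chi$. We may therefore assume that $\pi_1\cong\pi_2$.

The $\tau_j$ are supercuspidal by Lemma~\ref{lifts}(2). By (A), there is a permutation matrix $w\in M$ that moves the blocks of $L_1$ onto those of $L_2$, keeps the order of the indices inside each block, and satisfies ${}^w\tau_1\cong\tau_2$. Such a $w$ satisfies (1), and (2) holds with $\tau=\tau_2$.

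It remains to arrange that $\det w=1$. Exchanging adjacent blocks of sizes $a$ and $b$ has sign $(-1)^{ab}$. So if $\det w\neq1$, then $\det w=-1$ and $L_1$ has a block of odd size. Let $z\in L_1$ be $-1$ on that block and $1$ on the others. Then $z$ is central in $L_1$ and $\det z=-1$, so we can replace $w$ by $wz$.
\end{proof}

\subsection{Whittaker coinvariants and parabolic induction}

\begin{lem}[Rodier]\label{heredity}
For every representation $\sigma$ of $L'$, we have $\Wh_M(i_{L'}^{M'}\sigma)\cong\Wh_L(\sigma)$.
\end{lem}

\begin{proof}
Write $U=U_M$ and $P'=P_L'$, and inflate $\sigma$ to $P'$. By the Bruhat decomposition, $M'$ is a finite union of double cosets $P'xU$, with $x\in M'$ a monomial matrix. Filtering functions by their support, we obtain a finite filtration of $(i_{L'}^{M'}\sigma)|_U$ with one quotient for each double coset, namely the compact induction
$$\ind_{C_x}^U\sigma_x,\qquad\text{where}\quad C_x=U\cap x^{-1}P'x,\quad \sigma_x(c)=\sigma(xcx^{-1}).$$
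No modulus character appears, since these are trivial on unipotent elements. We have
\begin{equation}\label{shapiro}
(\ind_{C_x}^U\sigma_x)_{U,\theta}\cong(\sigma_x)_{C_x,\theta}.
\end{equation}
Indeed, averaging over $C_x$ identifies $\ind_{C_x}^U\sigma_x$ with the $C_x$-coinvariants of $C_c^\infty(U)\otimes\sigma_x$, where $C_x$ acts on $C_c^\infty(U)$ by left translation. The $(U,\theta)$-coinvariants of $C_c^\infty(U)$ for right translation form a line on which $C_x$ acts by $\theta^{-1}$. Taking the two coinvariants in the other order gives \eqref{shapiro}.

Number the blocks of $L$ from top to bottom. Let $b(i)$ be the number of the block containing the row of the non-zero entry in column $i$ of $x$. There are two cases.
\begin{itemize}
\item Suppose $b(i)>b(i+1)$ for some $i$. As $x\in M$, the indices $i,i+1$ lie in the same block of $M$. So the root subgroup $\{1+tE_{i,i+1}:t\in F\}$ lies in $U$, and $x$ conjugates it into $N_L$. It is thus a subgroup of $C_x$ that acts trivially on $\sigma_x$ and on which $\theta$ is non-trivial. Hence \eqref{shapiro} is zero.
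\item Suppose $b$ is non-decreasing. Then $x\in L'$, so the double coset is $P'U$ and we may take $x=1$. Here $C_1=U_L$, and \eqref{shapiro} is $\Wh_L(\sigma)$.
\end{itemize}
The lemma follows by exactness of $\Wh_M$.
\end{proof}

\subsection{Uniqueness of supercuspidal support}

\begin{thm}\label{main}
Let $F$ be a finite field of characteristic $p$ or a non-archimedean local field of residual characteristic $p$, and $k$ an algebraically closed field of characteristic $\ell\neq p$. For every Levi subgroup $M'$ of $\SL_n(F)$ and every irreducible smooth $k$-representation $\rho$ of $M'$, the set $\Sc(\rho)$ is a single $M'$-conjugacy class.
\end{thm}

\begin{proof}
We may take $M$ standard and, by Lemma~\ref{reduction}, $\rho$ cuspidal. A lift of $\rho$ is cuspidal by Lemma~\ref{lifts}(2), hence generic by (B). So some $M$-conjugate of $\rho$ is generic. Conjugation by an element of $M$ is an automorphism of the algebraic group underlying $M'$, so it does not affect the assertion. We may therefore assume that $\rho$ is generic.

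Take two pairs in $\Sc(\rho)$. After conjugating each of them in $M'$, they are $(L_1',\sigma_1)$ and $(L_2',\sigma_2)$ with $\rho\leq i_{L_j'}^{M'}\sigma_j$. By exactness of $\Wh_M$ and Lemma~\ref{heredity}, $\sigma_1$ and $\sigma_2$ are generic.

Let $w\in M'$ and $\tau$ be as in Proposition~\ref{first}. Then ${}^w\sigma_1$ and $\sigma_2$ are generic irreducible summands of $\tau|_{L_2'}$. If they were not isomorphic, $\tau|_{L_2'}$ would contain their direct sum, giving $\dim\Wh_{L_2}(\tau)\geq2$. This contradicts (B). Hence $w$ conjugates $(L_1',\sigma_1)$ to $(L_2',\sigma_2)$.
\end{proof}

\end{document}
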